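\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bw}{\boldsymbol{w}}
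\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\tab}{\mathfrak{t}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\scf}{sc}

\title{Stuttering simple modules in bad characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the simple modules of the Hecke algebra of $G(r,p,n)$ over a field whose characteristic $\ell$ divides $p$. When $p$ is a power of $\ell$, as for type $D_n$ in characteristic $2$, we prove that its decomposition numbers are averages of values at roots of unity of graded decomposition numbers of the Ariki--Koike algebra. The proof deforms the grading of a quiver Hecke algebra by translating its polynomial generators. We give two further applications. The $2$-modular decomposition matrix of the alternating group is determined by the graded decomposition matrix of the symmetric group, and the kernel of the quantum Frobenius morphism is spanned by a part of the $\ell$-canonical basis.
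\end{abstract}

\section{Introduction}

Over the complex numbers, an irreducible representation of the symmetric group $\Sym_n$ splits on restriction to the alternating group $\Alt_n$ exactly when its partition is self-conjugate. In positive characteristic there are two questions to answer. The first is to find the simple modules that split. The second is to find how each decomposition number is shared between the summands, and Clifford theory says very little about it. The situation is worst when the characteristic divides the index, since the automorphism that should detect the splitting is then trivial. For $\Alt_n$ in characteristic $2$ the first question was answered by Benson~\cite{benson}, and we know of no general answer to the second.

The same questions arise for the complex reflection groups $G(r,p,n) \subseteq G(r,1,n)$. Let $F$ be an algebraically closed field of characteristic $\ell > 0$. Let $n \geq 2$ and $r = dp$, let $q \in F \setminus\{0,1\}$ and let $Q_0, \dots, Q_{d-1} \in F^\times$. The \emph{Ariki--Koike algebra} $\H_n$ is generated by $S, T_1, \dots, T_{n-1}$, subject to the braid relations of type $B_n$ and to
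\[
\prod_{k=0}^{d-1}(S^p - Q_k^p) = 0, \qquad (T_k+1)(T_k-q) = 0
\]
(see~\cite{ariki-koike}). It is graded by $\Z/p\Z$, with $S$ in degree $1$ and each $T_k$ in degree $0$. The part of degree $0$ is the Hecke algebra $\H_{p,n}$ of $G(r,p,n)$ introduced in~\cite{ariki}. For $r = p = 2$ and $Q_0 = 1$ it is the Iwahori--Hecke algebra of type $D_n$.

If $F$ contains a root of unity $\zeta$ of order $p$, then $\H_{p,n}$ is the fixed point subalgebra of the \emph{shift} $S \mapsto \zeta S$. Under this assumption the simple modules were classified by Geck~\cite{geck} in type $D_n$, and by Genet--Jacon~\cite{genet-jacon} and Hu~\cite{hu} in general. Hu and Mathas~\cite{hu-mathas} computed the decomposition numbers for separated parameters. Rostam~\cite{rostam} gave a graded presentation, which led to the skew cellular structure of~\cite{hmr}. In~\cite{stuttering} he studied the multipartitions that are fixed by the shift, called them \emph{stuttering}, and proved that every block fixed by the shift contains one. None of this applies when $\ell$ divides $p$. That case is the subject of this paper.

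Write $p = p'p_\ell$, where $p_\ell$ is a power of $\ell$ and $p'$ is prime to $\ell$. The simple $\H_n$-modules $D^{\bmu}$ are labelled by the \emph{Uglov} $r$-partitions $\bmu$ of $n$ (see~\textsection\ref{subsection:crystals}), and the $p'$th roots of unity of $F$ permute these labels by twisting. For any $r$-partition $\bl$, we denote by $m(\bl)$ the largest divisor $m$ of $p_\ell$ such that $\bl$ is obtained from an $\frac{r}{m}$-partition by repeating each component $m$ times.

\begin{theorem}
\label{theorem:simple}
Let $\bmu$ be an Uglov $r$-partition of $n$ and let $m'$ be the order of its stabiliser in the group of $p'$th roots of unity. The restriction of $D^{\bmu}$ to $\H_{p,n}$ is a direct sum of $m' \, m(\bmu)$ pairwise non-isomorphic simple modules. When $\bmu$ runs over a set of orbit representatives, each simple $\H_{p,n}$-module appears exactly once.
\end{theorem}

Now assume that $p$ is a power of $\ell$. The generic Specht module $S^{\bl}$ restricts to a sum of $m(\bl)$ simple modules $S^{\bl}_j$, and $D^{\bmu}$ restricts to a sum of $m(\bmu)$ simple modules $D^{\bmu}_k$. The algebra $\H_n$ has a second grading, by $\Z$, which comes from quiver Hecke algebras~\cite{bk} and gives the \emph{graded decomposition numbers} $d_{\bl\bmu}(v)$ over $F$. It turns out that this grading answers the second question. If $\epsilon \in \mathbb{C}$ is a $p$th root of unity, we write $\sqrt{\epsilon}$ for a square root of $\epsilon$ whose order is a power of $\ell$, with $\sqrt{1} = 1$.

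\begin{theorem}
\label{theorem:decomposition}
Assume that $p$ is a power of $\ell$. With the numbering of the summands fixed in Section~\ref{section:proof}, the decomposition numbers of $\H_{p,n}$ are
\[
\bigl[S^{\bl}_j : D^{\bmu}_k\bigr] = \frac{1}{m(\bl)} \sum_{\epsilon^{m(\bl)} = 1} \epsilon^{k-j}\, d_{\bl\bmu}(\sqrt{\epsilon}).
\]
Moreover, if $\epsilon^{m(\bl)} = 1$ and $\epsilon^{m(\bmu)} \neq 1$ then $d_{\bl\bmu}(\sqrt{\epsilon}) = 0$.
\end{theorem}

The method also applies to alternating groups. The next statement is made explicit in Theorem~\ref{theorem:alternating}.

\begin{theorem}
\label{theorem:alternating_intro}
The $2$-modular decomposition matrix of $\Alt_n$ is determined by the values at $v = 1$ and $v = \sqrt{-1}$ of the graded decomposition matrix of $\Sym_n$ in characteristic $2$, through a linear map that is defined by counting tableaux.
\end{theorem}

Finally, we obtain a result for the positive half of the quantum group of any symmetric Kac--Moody algebra. Baumann~\cite{baumann} showed that its canonical basis is in general not compatible with Lusztig's quantum Frobenius morphism. We prove in Theorem~\ref{theorem:frobenius} that, at a root of unity of order a power of $\ell$, the kernel of this morphism is spanned by a subset of the $\ell$-canonical basis.

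These results take the graded decomposition numbers over $F$ as an input, and no formula is known for these in general. We do not treat the decomposition numbers of $\H_{p,n}$ when both $p'$ and $p_\ell$ exceed $1$.

The idea of the proofs is that the $\Z/p_\ell\Z$-grading and the $\Z$-grading are two members of one family, obtained by moving the origin of the polynomial generators of the quiver Hecke algebra. The translation of these generators is a known symmetry, whose infinitesimal form is studied by Elias and Qi~\cite{elias-qi}. Qi~\cite{qi} categorified the Frobenius morphism of $\mathfrak{sl}_2$ using a different derivation. The crystal elements that we meet are those in the image of Kashiwara's similarity maps~\cite{kashiwara}. A divisibility condition like the one in Theorem~\ref{theorem:simple} was found by Kleshchev and Tiep~\cite{kleshchev-tiep} for finite special linear groups. Seminormal forms adapted to conjugation were used by Boys and Mathas~\cite{boys-mathas} to grade the group algebra of $\Alt_n$ in odd characteristic.

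The paper is organised as follows. Section~\ref{section:combinatorics} fixes the combinatorial notation. Section~\ref{section:tools} contains the algebraic tools: Clifford theory in~\textsection\ref{subsection:clifford}, known facts on quiver Hecke algebras in~\textsection\ref{subsection:klr}, and the key result, Theorem~\ref{theorem:key}, in~\textsection\ref{subsection:origin}. In Section~\ref{section:proof} we prove Theorems~\ref{theorem:simple} and~\ref{theorem:decomposition}. Section~\ref{section:applications} deals with alternating groups and the Frobenius morphism, and ends with consequences for blocks and for type $D_n$.

\section{Combinatorics}
\label{section:combinatorics}

In this section we define the graded characters of multipartitions, recall the crystal, and describe its stuttering elements.

\subsection{Words and fillings}
\label{subsection:fillings}

Let $I$ be a set. A \emph{word} of length $n$ is a sequence $\bw = (i_1^{a_1}, \dots, i_h^{a_h})$, where the \emph{letters} $i_u$ are in $I$ and the \emph{exponents} $a_u$ are positive integers of sum $n$. Two consecutive letters may be equal. We write $\bi(\bw) \in I^n$ for the sequence in which each $i_u$ is repeated $a_u$ times, and we set
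\[
\Sym_{\bw} \coloneqq \Sym_{a_1} \times \dots \times \Sym_{a_h} \subseteq \Sym_n, \qquad b(\bw) \coloneqq \sum_{u=1}^h \binom{a_u}{2}.
\]

List the roots $\rho_0, \dots, \rho_{r-1}$ of $\prod_k (X^p - Q_k^p)$, with multiplicities, so that $\rho_c$ depends only on $\lfloor c/p_\ell\rfloor$. If $p = p_\ell$ we take $\rho_c \coloneqq Q_{\lfloor c/p\rfloor}$. Let $I \coloneqq \{q^t\rho_c : t \in \Z,\ 0 \leq c < r\}$. Choose integers $\kappa_c$, again depending only on $\lfloor c/p_\ell\rfloor$, such that $q^{-\kappa_c}\rho_c$ depends only on the coset $q^{\Z}\rho_c$.

Let $\bl = (\lambda^{(0)}, \dots, \lambda^{(r-1)})$ be an $r$-partition. The node in row $s$ and column $t$ of the component $c$ has \emph{content} $t-s+\kappa_c$ and \emph{residue} $q^{t-s}\rho_c \in I$. An $i$-node is \emph{below} another $i$-node if its content is smaller, or if the contents agree and its component has a larger index. We will use the same vocabulary in two other settings, where all $\kappa_c$ are zero and the residue is the content in $I = \Z$ or its class in $I = \Z/2\Z$. In every case, adjacent nodes have different residues.

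A \emph{filling} of $\bl$ of type $\bw$ is a chain $\emptyset = \bl_0 \subset \dots \subset \bl_h = \bl$ such that $\bl_u \setminus \bl_{u-1}$ consists of $a_u$ nodes of residue $i_u$. Its \emph{degree} is the sum, over all $u$ and all $\gamma \in \bl_u \setminus \bl_{u-1}$, of
\begin{equation}
\label{equation:degree}
\#\{\text{addable $i_u$-nodes of $\bl_u$ below $\gamma$}\} - \#\{\text{removable $i_u$-nodes of $\bl_{u-1}$ below $\gamma$}\}.
\end{equation}
We define $\ch_v(\bl, \bw) \coloneqq \sum v^{\deg \mathfrak{f}}$, the sum being over the fillings $\mathfrak{f}$ of $\bl$ of type $\bw$. The group $\Sym_{\bw}$ acts freely on the standard $\bl$-tableaux with residue sequence $\bi(\bw)$, and its orbits are in natural bijection with these fillings.

\subsection{Crystals}
\label{subsection:crystals}

The \emph{$i$-signature} of $\bl$ is the list of its addable and removable $i$-nodes, from top to bottom, written with the letters $A$ and $R$. Erase factors $RA$ as long as possible. The number of surviving letters $R$ is $\varepsilon_i(\bl)$. The operator $\tilde e_i$ removes the highest surviving $R$, and $\tilde f_i$ adds the lowest surviving $A$. The \emph{Uglov} $r$-partitions are those that can be reached from $\emptyset$ by the $\tilde f_i$. By~\cite{jmmo}, they form the highest weight crystal $B(\Lambda)$ for $\Lambda \coloneqq \sum_c \Lambda_{\rho_c}$.

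A word $\bw$ is \emph{extremal} for $\bmu$ if the elements $\bmu_u \coloneqq \tilde f_{i_u}^{a_u}\cdots \tilde f_{i_1}^{a_1}\emptyset$ satisfy $\bmu_h = \bmu$ and $\varepsilon_{i_u}(\bmu_u) = a_u$ for all $u$. We obtain the extremal words of an Uglov $r$-partition by repeatedly applying some $\tilde e_i$ as many times as possible.

\subsection{Stuttering multipartitions}

Let $m$ divide $p_\ell$. An \emph{$m$-run} is a set of component indices of the form $\{cm, \dots, cm+m-1\}$. An $r$-partition is \emph{$m$-stuttering} if it is constant on each $m$-run, so that $m(\bl)$ is the largest $m$ for which $\bl$ is $m$-stuttering. A filling is \emph{$m$-stuttering} if all its terms are.

\begin{lemma}
\label{lemma:signature}
An Uglov $r$-partition is $m$-stuttering if and only if it has an extremal word whose exponents are all divisible by $m$.
\end{lemma}

\begin{proof}
Let $\bl$ be $m$-stuttering and let $\boldsymbol{\nu}$ be obtained by keeping one component in each run. The $i$-signature of $\bl$ is that of $\boldsymbol{\nu}$ with each letter repeated $m$ times. Hence $\varepsilon_i(\bl) = m\,\varepsilon_i(\boldsymbol{\nu})$, and $\tilde e_i^m\bl$ and $\tilde f_i^m\bl$ are obtained by repeating the components of $\tilde e_i\boldsymbol{\nu}$ and $\tilde f_i\boldsymbol{\nu}$. Both implications follow by induction.
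\end{proof}

\section{Gradings and quiver Hecke algebras}
\label{section:tools}

We first write Clifford theory in terms of gradings, so that it needs no root of unity in $F$. We then compare two gradings on a quiver Hecke algebra. Modules over $F$-algebras are finite-dimensional.

\subsection{Clifford theory}
\label{subsection:clifford}

Let $A = \bigoplus_{j \in \Z/p\Z} A_j$ be a finite-dimensional graded $F$-algebra with an invertible element $S \in A_1$. If $m$ divides $p$, an \emph{$m$-grading} of an $A$-module $M$ is a decomposition $M = \bigoplus_{j \in \Z/m\Z} M_j$ with $A_iM_j \subseteq M_{i+j}$. Each $\zeta \in F$ with $\zeta^p = 1$ defines an automorphism of $A$, acting on $A_j$ by $\zeta^j$. The following result is standard.

\begin{proposition}
\label{proposition:clifford}
Let $D$ be a simple $A$-module. There is a divisor $m(D)$ of $p$ such that $D$ has an $m$-grading if and only if $m$ divides $m(D)$. The components $D_j$ of an $m(D)$-grading are pairwise non-isomorphic simple $A_0$-modules. Every simple $A_0$-module arises in this way, from a module $D$ that is unique up to twisting by a $p$th root of unity.
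\end{proposition}

\begin{proof}
Let $V \subseteq D$ be a simple $A_0$-submodule, so that $D = \sum_j S^jV$ is semisimple over $A_0$. Let $m > 0$ be minimal with $S^mV \simeq V$. It divides $p$, and the isotypic components $D_j \supseteq S^jV$ form an $m$-grading. Multiplication by $S^m$, together with an isomorphism $S^mV \simeq V$, defines an operator on $\mathrm{Hom}_{A_0}(V, D_0)$. An eigenvector gives a copy $V'$ of $V$ that is stable under $S^m$. Then $\bigoplus_{j<m} S^jV'$ is a submodule, hence $D_0 = V'$.

Each $D_j$ lies in a single component of any $m'$-grading, and $S^mD_0 = D_0$ then shows that $m'$ divides $m$. Conversely, an $m$-grading can be reduced modulo any divisor of $m$.

A simple $A_0$-module $V$ embeds in every simple quotient $D$ of $A \otimes_{A_0} V$. Such a $D$ is determined by the action of $S^m$ on $V$. Since $S^p \in A_0$, this action is unique up to a scalar $\zeta^m$ with $\zeta^p = 1$.
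\end{proof}

In the rest of this subsection $p$ is a power of $\ell$, so there is no non-trivial twist. We fix an $m(D)$-grading on each simple module $D$. If $M$ is $m$-graded and $\epsilon \in \mathbb{C}$ satisfies $\epsilon^m = 1$, we define
\[
\tr_\epsilon M \coloneqq \sum_{j \in \Z/m\Z} \epsilon^j \dim M_j, \qquad [M:D]_\epsilon \coloneqq \sum_{j \in \Z/m\Z} \epsilon^j\,[M_j : D_0].
\]
Conjugation by $S$ gives $[M_j : D_k] = [M_{j-k} : D_0]$. Hence $[M:D]_\epsilon = 0$ unless $\epsilon^{m(D)} = 1$, and
\begin{equation}
\label{equation:fourier}
[M_j : D_k] = \frac{1}{m}\sum_{\epsilon^m = 1} \epsilon^{k-j}\,[M:D]_\epsilon.
\end{equation}

\begin{lemma}
\label{lemma:twisted}
Let $\Theta M$ denote the joint kernel in $M$ of a fixed set of homogeneous elements of $A$, and assume that $\Theta$ is exact on $A$-modules. If $M$ is $m$-graded and $\epsilon^m = 1$, then
\[
\tr_\epsilon \Theta M = \sum_{D \,:\, \epsilon^{m(D)} = 1} [M:D]_\epsilon \, \tr_\epsilon \Theta D.
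\]
\end{lemma}

\begin{proof}
After multiplying the given elements on the left by powers of $S$, we may assume that they lie in $A_0$. Then $\Theta$ is defined on $A_0$-modules. It is exact on them, because an exact sequence of $A_0$-modules is a direct summand of the restriction of its induction to $A$. Thus $\dim \Theta M_j = \sum_{D,k} [M_{j-k}:D_0]\dim\Theta D_k$. We multiply by $\epsilon^j$ and sum over $j$.
\end{proof}

\begin{remark}
\label{remark:lattice}
Suppose that $A$ and the elements defining $\Theta$ lift to a discrete valuation ring with fraction field $K$ and residue field $F$, and let $\mathcal{L}$ be an $m$-graded lattice. The dimension of a kernel can only increase on reduction. Hence if $\Theta(K\mathcal{L})$ and $\Theta(F\mathcal{L})$ have the same dimension, then they have the same dimension in each degree.
\end{remark}

\subsection{Quiver Hecke algebras}
\label{subsection:klr}

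Consider a quiver without loops, with vertex set $I$ and with $n_{ij}$ arrows from $i$ to $j$. Put $Q_{ii} \coloneqq 0$ and $Q_{ij}(y,y') \coloneqq (y'-y)^{n_{ij}}(y-y')^{n_{ji}}$ for $i \neq j$. The \emph{quiver Hecke algebra} $R_n$ over $F$ (see~\cite{kl1,kl2,rouquier}) is generated by orthogonal idempotents $e(\bi)$ for $\bi \in I^n$ and by elements $y_k e(\bi)$ and $\psi_k e(\bi)$. The $y_k$ commute with each other and with the $e(\bi)$, we have $\psi_ke(\bi) = e(s_k\bi)\psi_k$, and $\psi_k$ commutes with $y_l$ for $l \neq k,k+1$ and with $\psi_l$ for $\lvert k-l\rvert > 1$. The remaining relations are
\begin{align*}
(\psi_ky_{k+1} - y_k\psi_k)e(\bi) &= (y_{k+1}\psi_k - \psi_ky_k)e(\bi) = \delta_{i_k,i_{k+1}}e(\bi),\\
\psi_k^2e(\bi) &= Q_{i_ki_{k+1}}(y_k,y_{k+1})e(\bi),\\
(\psi_k\psi_{k+1}\psi_k - \psi_{k+1}\psi_k\psi_{k+1})e(\bi) &= \delta_{i_k,i_{k+2}}\frac{Q_{i_ki_{k+1}}(y_k,y_{k+1}) - Q_{i_ki_{k+1}}(y_{k+2},y_{k+1})}{y_{k+2}-y_k}e(\bi).
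\end{align*}
The usual $\Z$-grading puts $y_k$ in degree $2$ and $\psi_ke(\bi)$ in degree $n_{i_ki_{k+1}} + n_{i_{k+1}i_k} - 2\delta_{i_k,i_{k+1}}$. By a simple module we mean a graded simple module with its self-dual grading. It remains simple when the grading is forgotten, and the $y_k$ act nilpotently on it.

For a word $\bw$ and an $R_n$-module $M$, we define
\[
\Theta_{\bw}M \coloneqq \{x \in e(\bi(\bw))M : \psi_kx = 0 \text{ for all } s_k \in \Sym_{\bw}\}.
\]
We will use the following facts, see~\cite[\textsection\textsection 2.2, 2.5 and 3.2]{kl1} and~\cite{kl2}.

\begin{enumerate}[(K1)]
\item The functor $\Theta_{\bw}$ is exact and $\dim e(\bi(\bw))M = \lvert\Sym_{\bw}\rvert\dim\Theta_{\bw}M$. If $M$ is graded, we set $\ch_v(M,\bw) \coloneqq v^{b(\bw)}\dim_v\Theta_{\bw}M$. This is the quotient of $\dim_v e(\bi(\bw))M$ by the product of the quantum factorials $[a_u]!$.

\item Let $L(i^a)$ be the quotient of $F[y_1,\dots,y_a]$ by the symmetric polynomials of positive degree, with the $\psi_k$ acting by divided differences. Let $e_{i^a}$ be the sum of the $e(\bi)$ such that $\bi$ ends with $a$ letters $i$. Let $D$ be simple and let $a$ be maximal with $e_{i^a}D \neq 0$. Then $e_{i^a}D \simeq D' \boxtimes L(i^a)$ for a simple module $D'$. The module induced from $D' \boxtimes L(i^a)$ has head $D$, and its radical is killed by $e_{i^a}$.

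\item The \emph{extremal words} of $D$ are defined inductively, by appending $i^a$ to an extremal word of $D'$ whenever $a > 0$ in (K2). They satisfy $\ch_v(D,\bw) = 1$. One can choose an extremal word $\bw_D$ for each $D$, and order the simple modules, so that the matrix $\bigl(\ch_v(D',\bw_D)\bigr)$ is unitriangular. In particular, the functions $\ch_\xi(D,\cdot)$ are linearly independent for every $\xi \in \mathbb{C}^\times$.
\end{enumerate}

In the settings of~\textsection\ref{subsection:fillings}, the quiver has an arrow from the residue of a node to the residue of its right neighbour. Let $R_n^\Lambda$ be the quotient of $R_n$ by the relations $y_1^{\#\{c\,:\,\rho_c = i_1\}}e(\bi) = 0$. We need two more facts.

\begin{enumerate}[(K1)]
\setcounter{enumi}{3}
\item The simple $R_n^\Lambda$-modules form the crystal $B(\Lambda)$~\cite{lauda-vazirani}. They can thus be labelled $D^{\bmu}$, with $\bmu$ an Uglov $r$-partition of $n$, so that $D^{\bmu}$ and $\bmu$ have the same extremal words.

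\item The function $\ch_v(\bl,\cdot)$ is the graded character of a graded Specht module for $R_n^\Lambda$ (see~\cite{bkw} and, for arbitrary $\kappa$, \cite{webster,bowman}; a disconnected quiver is treated one component at a time). The graded decomposition numbers are therefore given by
\[
\ch_v(\bl,\cdot) = \sum_{\bmu} d_{\bl\bmu}(v)\ch_v(D^{\bmu},\cdot).
\]
\end{enumerate}

\subsection{Moving the origin}
\label{subsection:origin}

Let $m$ be a power of $\ell$. Fix a subset $J \subseteq I$ such that $m$ divides $n_{ij}+n_{ji}$ for all $i \in J$ and $j \notin J$. We will take $J = I$ everywhere except in~\textsection\ref{subsection:alternating}.

\begin{definition}
A word $\bw$ is \emph{divisible} if $m$ divides $a_u$ whenever $i_u \in J$.
\end{definition}

Let $z$ be an indeterminate. In $R_n[z]$, we set $x_ke(\bi) \coloneqq (y_k-z)e(\bi)$ if $i_k \in J$, and $x_ke(\bi) \coloneqq y_ke(\bi)$ otherwise.

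\begin{lemma}
There is a $\Z/m\Z$-grading of $R_n[z]$ in which $z$ and $e(\bi)$ have degree $0$, the element $x_ke(\bi)$ has degree $1$, and $\psi_ke(\bi)$ has degree $n_{i_ki_{k+1}} - \delta_{i_k,i_{k+1}}$.
\end{lemma}

\begin{proof}
We rewrite the relations in terms of the $x_k$. They keep their form, except that $Q_{ij}$ becomes $\pm(x_k - x_{k+1} \pm z)^{n_{ij}+n_{ji}}$ when exactly one of $i$ and $j$ lies in $J$. In that case it is a polynomial in $x_k^m$, $x_{k+1}^m$ and $z$, so it is homogeneous of degree $0 \equiv n_{ij}+n_{ji}$. The divided difference in the braid relation is then homogeneous of degree $-1$, as required.
\end{proof}

Specialising $z$ to $z_0 \in F$ gives a $\Z/m\Z$-grading of $R_n$, which we call the grading with \emph{origin} $z_0$. For a word $\bw$ with $\bi = \bi(\bw)$, we define
\[
N(\bi) \coloneqq \sum_{k<l} n_{i_li_k}, \qquad \sh(\bw) \coloneqq N(\bi) - b(\bw).
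\]

\begin{theorem}
\label{theorem:key}
Let $D$ be a simple $R_n$-module. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $D$ has an $m$-grading for the grading of $R_n$ with origin $1$;
\item every extremal word of $D$ is divisible;
\item some extremal word of $D$ is divisible.
\end{enumerate}
Assume that they hold. Shift the $m$-grading so that the line $\Theta_{\bw_D}D$ has degree $0$, and let $\xi \in \mathbb{C}$ be such that $\epsilon \coloneqq \xi^2$ has order $m$. Then, for every word $\bw$,
\begin{equation}
\label{equation:key}
\tr_\epsilon\Theta_{\bw}D = \xi^{\sh(\bw)-\sh(\bw_D)}\ch_\xi(D,\bw),
\end{equation}
and both sides vanish if $\bw$ is not divisible.
\end{theorem}

We say that a simple module satisfying these conditions is \emph{stuttering}.

\begin{proof}
Assume $(i)$, and let $\bw$ be a word with $i_u \in J$ and $m \nmid a_u$. Let $j$ be the largest power of $\ell$ dividing $a_u$. Then $m \nmid j$, and $\binom{a_u}{j} \neq 0$ in $F$. Consider the $j$th elementary symmetric polynomial in the $a_u$ variables $x_k = y_k-1$ of the $u$th block. It has degree $j$ and preserves $\Theta_{\bw}D$. Its only eigenvalue there is $(-1)^j\binom{a_u}{j}$, so it is invertible. It follows that $\dim\Theta_{\bw}D \neq 1$, which proves $(ii)$ by (K3). It also follows that $\tr_\epsilon\Theta_{\bw}D = \epsilon^j\tr_\epsilon\Theta_{\bw}D$, so this trace vanishes.

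Clearly $(ii)$ implies $(iii)$. Assume $(iii)$. We prove by induction on $n$ that
\begin{equation}
\label{equation:family}
\text{the $R_n[z]$-module $D[z]$ has an $m$-grading.}
\end{equation}
Let $i^a$ be the last term of a divisible extremal word and let $D'$ be as in (K2). By induction, $D'[z]$ has an $m$-grading. If $i \notin J$ then $L(i^a)[z]$ is graded by the degree of polynomials. If $i \in J$, then the ideal defining $L(i^a)$ is generated by the coefficients of $\prod_k(t-y_k) - t^a$. Replacing $t$ by $t+z$, we see that it is also generated by the coefficients of
\[
\prod_{k=1}^a(t-x_k) - (t+z)^a.
\]
Since $m$ divides $a$, we have $(t+z)^a \in F[z][t^m]$, and these coefficients are homogeneous modulo $m$. So $L(i^a)[z]$ is $m$-graded in this case too.

Let $M$ be the module induced from $D' \boxtimes L(i^a)$. Then $M[z]$ is $m$-graded. By (K2), the radical of $M$ is the largest submodule killed by $e_{i^a}$. Hence
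\[
(\operatorname{rad}M)[z] = \{x \in M[z] : e_{i^a}R_n[z]\,x = 0\}.
\]
This submodule is graded because $e_{i^a}$ is homogeneous. This proves~\eqref{equation:family}, and $(i)$ follows by specialising $z$ to $1$.

It remains to prove~\eqref{equation:key}. The $F[z]$-module $(\Theta_{\bw}D)[z]$ is the kernel of a family of homogeneous operators on $D[z]$. It is therefore the direct sum of its homogeneous components, and these are free over $F[z]$. Hence the dimension of each component of $\Theta_{\bw}D$ is the same for all origins, and we may compute it at the origin $0$.

An $m$-grading of a simple module is unique up to shift. Indeed, $R_n$ maps onto $\mathrm{End}_F(D)$, so the induced grading of this matrix algebra does not depend on any choice. It thus suffices to exhibit one $m$-grading for the origin $0$. We have $N(s_k\bi)-N(\bi) = n_{i_ki_{k+1}} - n_{i_{k+1}i_k}$. So if we give a vector of $e(\bi)D$ of usual degree $t$ the new degree
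\[
\tfrac{1}{2}\bigl(t + N(\bi) - \sh(\bw_D)\bigr),
\]
then $y_k$ has degree $1$ and $\psi_ke(\bi)$ has degree $n_{i_ki_{k+1}}-\delta_{i_k,i_{k+1}}$. The line $\Theta_{\bw_D}D$ has new degree $0$ and generates $D$, so all new degrees are integers. Reducing them modulo $m$ gives the required $m$-grading, and~\eqref{equation:key} follows from (K1).
\end{proof}

\section{Proof of the main theorems}
\label{section:proof}

We first identify the $\Z/p_\ell\Z$-grading of $\H_n$ with a grading with origin $1$, which gives Theorem~\ref{theorem:simple}. We then compute the same number in two ways, once in a generic Specht module and once in a graded Specht module, and deduce Theorem~\ref{theorem:decomposition}.

\subsection{Simple modules}
\label{subsection:simple}

Let $X_1 \coloneqq S$ and $X_{k+1} \coloneqq q^{-1}T_kX_kT_k$. These elements commute and have degree $1$. For $\bi \in I^n$, let $e(\bi) \in \H_n$ be the projection on their simultaneous generalised eigenspace for the eigenvalues $\bi$. By~\cite[\textsection 4]{bk} (see also~\cite{rouquier,rostam} when the quiver is not connected), there is an isomorphism $R_n^\Lambda \simeq \H_n$ such that
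\[
y_ke(\bi) = (1-i_k^{-1}X_k)e(\bi), \qquad \psi_ke(\bi) = (T_k+P)Q^{-1}e(\bi).
\]
Here $P$ and $Q$ are the following functions of $X \coloneqq X_k$ and $X' \coloneqq X_{k+1}$, where $(i,j) \coloneqq (i_k,i_{k+1})$. If $i = j$ then $P = 1$ and $Q = (X-qX')/i$. Otherwise $P = (1-q)X'/(X'-X)$, and $Q$ is
\[
\frac{X-qX'}{X-X'}, \qquad \frac{X-qX'}{(X-X')^2}, \qquad i \qquad\text{or}\qquad \frac{i}{X-X'},
\]
according as $(n_{ij},n_{ji})$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$.

\begin{lemma}
\label{lemma:hecke_graded}
Let $m$ divide $p_\ell$ and take $J = I$. The map $R_n \to \H_n$ is homogeneous modulo $m$ for the grading of $R_n$ with origin $1$.
\end{lemma}

\begin{proof}
The map $i \mapsto i^{p_\ell}$ is injective on $F$. Hence $e(\bi)$ is a polynomial in the $X_k^{p_\ell}$, and it has degree $0$. The element $x_ke(\bi) = -i_k^{-1}X_ke(\bi)$ has degree $1$. Finally, $P$ has degree $0$ and $Q$ has degree $\delta_{ij}-n_{ij}$ in every case.
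\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:simple}]
By Proposition~\ref{proposition:clifford}, we have to show that $m(D^{\bmu}) = m'\,m(\bmu)$. Let $m$ be a divisor of $p'$ and let $\zeta \in F$ have order $m$. A simple module has an $m$-grading if and only if it is isomorphic to its twist by $\zeta$: the components are the eigenspaces of an isomorphism, rescaled so that its $m$th power is the identity. So the part of $m(D^{\bmu})$ that is prime to $\ell$ is $m'$.

Now let $m$ divide $p_\ell$. By Lemma~\ref{lemma:hecke_graded}, Theorem~\ref{theorem:key} and (K4), the module $D^{\bmu}$ has an $m$-grading if and only if $\bmu$ has a divisible extremal word. By Lemma~\ref{lemma:signature}, this means that $m$ divides $m(\bmu)$.
\end{proof}

\begin{remark}
Twisting by $\zeta$ multiplies all residues by $\zeta$. The action on the labels thus sends $\tilde f_{i_n}\cdots\tilde f_{i_1}\emptyset$ to $\tilde f_{\zeta i_n}\cdots\tilde f_{\zeta i_1}\emptyset$, as in~\cite{hu}, and Theorem~\ref{theorem:simple} is purely combinatorial.
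\end{remark}

For the rest of this section, $p$ is a power of $\ell$. We number the summands $D^{\bmu}_k$ so that $D^{\bmu}_0$ contains the line $\Theta_{\bw}D^{\bmu}$ for $\bw = \bw_{D^{\bmu}}$. Let $\epsilon$ be a complex root of unity whose order $m$ divides $p$, and let $\xi \coloneqq \sqrt{\epsilon}$. Note that $\xi^{m^2} = 1$.

\begin{lemma}
\label{lemma:trace_simple}
If $\bmu$ is $m$-stuttering then $\tr_\epsilon\Theta_{\bw}D^{\bmu} = \ch_\xi(D^{\bmu},\bw)$ for every word $\bw$.
\end{lemma}

\begin{proof}
By Theorem~\ref{theorem:key} we may assume that $\bw$ is divisible. Then $N(\bi(\bw)) \equiv 0$ and $b(\bw) \equiv \binom{n}{2}$ modulo $m^2$. The same holds for $\bw_{D^{\bmu}}$, so the power of $\xi$ in~\eqref{equation:key} is $1$.
\end{proof}

\subsection{Generic Specht modules}
\label{subsection:generic}

Let $\O$ be a complete discrete valuation ring of characteristic $0$ with residue field $F$, containing a root of unity $\hat\zeta$ of order $p$. We identify the $p$th roots of unity of its fraction field $K$ with the complex ones. Choose lifts $\hat q, \hat Q_k \in \O$ of the parameters that are algebraically independent over $\mathbb{Q}$.

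Write $p = \ell^e$. For $0 \leq j < p$, let $j^*$ be obtained by reversing the $e$ digits of $j$ in base $\ell$, and set $\hat\rho_{kp+j} \coloneqq \hat\zeta^{j^*}\hat Q_k$. With this numbering, multiplication by the $m$th roots of unity permutes the $\hat\rho_c$, and its orbits are exactly the $m$-runs.

By~\cite{ariki-koike}, the simple modules $S^{\bl}$ of the Ariki--Koike algebra over $K$ have a basis $(v_\tab)$ indexed by the standard $\bl$-tableaux, with the following action. If the entry $k$ of $\tab$ lies in row $s$ and column $t$ of the component $c$, put $\gamma_k \coloneqq \hat q^{\,t-s}\hat\rho_c$. Then
\begin{equation}
\label{equation:seminormal}
X_kv_\tab = \gamma_kv_\tab, \qquad (T_k+1)v_\tab = \frac{\hat q\gamma_{k+1}-\gamma_k}{\gamma_{k+1}-\gamma_k}\,(v_\tab+v_{s_k\tab}),
\end{equation}
where $v_{s_k\tab} \coloneqq 0$ if $s_k\tab$ is not standard.

If $\epsilon^{m(\bl)} = 1$, let $\sigma_\epsilon$ be the permutation of this basis that moves the entries of the component with parameter $\hat\rho$ to the component with parameter $\epsilon^{-1}\hat\rho$. By~\eqref{equation:seminormal}, it commutes with the $T_k$ and satisfies $\sigma_\epsilon S = \epsilon S\sigma_\epsilon$. Hence the subspaces $S^{\bl}_j$, on which each $\sigma_\epsilon$ acts by $\epsilon^j$, form an $m(\bl)$-grading of $S^{\bl}$. They are the simple modules of the generic Hecke algebra of $G(r,p,n)$, see~\cite{ariki}. We choose a graded $\O$-lattice in $S^{\bl}$ and denote its reduction by $\overline{S}^{\bl}$. By definition, $[S^{\bl}_j : D^{\bmu}_k]$ is the multiplicity of $D^{\bmu}_k$ in $\overline{S}^{\bl}_j$.

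\begin{lemma}
\label{lemma:trace_generic}
If $\bl$ is $m$-stuttering, then $\tr_\epsilon\Theta_{\bw}\overline{S}^{\bl}$ is the number of $m$-stuttering fillings of $\bl$ of type $\bw$.
\end{lemma}

\begin{proof}
Let $\bi \coloneqq \bi(\bw)$. If $i_k = i_{k+1}$, the relations of $R_n$ give
\[
(T_k-q)e(\bi) = i_k^{-1}(X_{k+1}-qX_k)\psi_ke(\bi),
\]
and the factor in front of $\psi_k$ is invertible on $e(\bi)$ since $q \neq 1$. So $\Theta_{\bw}$ is the joint kernel of $1-e(\bi)$ and of the $T_k-q$ for $s_k \in \Sym_{\bw}$. These elements lift to elements of degree $0$ over $\O$, the idempotent being lifted inside the subalgebra generated by the $X_k^p$.

Over $K$, the space $e(\bi)S^{\bl}$ is spanned by the $v_\tab$ with residue sequence $\bi$. By~\eqref{equation:seminormal}, the sums of these vectors over the $\Sym_{\bw}$-orbits form a basis of the joint kernel. This basis is indexed by the fillings of type $\bw$. It is permuted by $\sigma_\epsilon$, and the fixed elements correspond to the $m$-stuttering fillings. By (K1), the joint kernel has the same dimension over $F$ as over $K$. We conclude by Remark~\ref{remark:lattice}.
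\end{proof}

\subsection{Graded Specht modules at roots of unity}

We now show that the graded character gives the same count. Theorem~\ref{theorem:key} is used a second time, for a different quiver.

\begin{lemma}
\label{lemma:sieving}
If $\bl$ is $m$-stuttering, then $\ch_\xi(\bl,\bw)$ is the number of $m$-stuttering fillings of $\bl$ of type $\bw$.
\end{lemma}

\begin{proof}
First consider the setting $I = \Z$, with $m$ components of charge $0$, and a multipartition $\boldsymbol{\nu} = (\nu,\dots,\nu)$. We claim that
\begin{equation}
\label{equation:linear}
\ch_\xi(\boldsymbol{\nu},\bw) = 0 \quad \text{if $\bw$ is not divisible.}
\end{equation}
The multiset of contents of an $m$-partition determines, for each integer $x$, the number of components whose set of $\beta$-numbers contains $x$. For $\boldsymbol{\nu}$ this number is always $0$ or $m$, so no other $m$-partition has the same contents. By (K4) and (K5), it follows that $\boldsymbol{\nu}$ is Uglov and that $\ch_v(\boldsymbol{\nu},\cdot)$ is a multiple of $\ch_v(D^{\boldsymbol{\nu}},\cdot)$. The module $D^{\boldsymbol{\nu}}$ is stuttering by Lemma~\ref{lemma:signature}, and Theorem~\ref{theorem:key} gives~\eqref{equation:linear}.

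We return to the general case. The \emph{class} of a node is the pair $(B,x)$ formed by its $m$-run and its content. The \emph{profile} of a filling is the family of the numbers $a_{u,B,x}$ of nodes of class $(B,x)$ in $\bl_u\setminus\bl_{u-1}$. We have $0 \leq a_{u,B,x} \leq m$. We split the degree as $\deg_{\mathrm{in}}+\deg_{\mathrm{out}}$, where $\deg_{\mathrm{in}}$ keeps in~\eqref{equation:degree} only the nodes in the class of $\gamma$.

The term $\deg_{\mathrm{out}}$ depends only on the profile. Indeed, the $i_u$-nodes of another class $(B,x)$ are either all above $\gamma$ or all below it. In the second case they contribute the number of addable nodes of $\bl_{u-1}$ in this class, minus the number of removable ones, minus $a_{u,B,x}$. The difference of the first two numbers is determined by the multiset of contents of $\bl_{u-1}$ in the run $B$, hence by the profile.

Now fix a profile. For each run $B$, let $\bw_B$ be the word on $\Z$ formed by the terms $x^{a_{u,B,x}}$ with non-zero exponent, listed by increasing $u$. Two contents that occur for the same $u$ and $B$ are not adjacent, so their order is irrelevant. Choosing a filling with this profile amounts to choosing, for each $B$, a filling of type $\bw_B$ of the restriction $\bl_B$ of $\bl$ to $B$. Thus
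\[
\sum v^{\deg_{\mathrm{in}}} = \prod_B \ch_v(\bl_B,\bw_B),
\]
where the sum is over the fillings with the given profile and the factors are computed for $I = \Z$. By~\eqref{equation:linear}, this vanishes at $v = \xi$ unless every $a_{u,B,x}$ is $0$ or $m$.

The fillings with such a profile are exactly the $m$-stuttering ones. For these, the nodes $\gamma$ and the nodes counted in~\eqref{equation:degree} come in full classes of $m$ nodes. Their degree is then divisible by $m^2$, so each of them contributes $1$.
\end{proof}

\subsection{Decomposition numbers}

\begin{proof}[Proof of Theorem~\ref{theorem:decomposition}]
Let $\epsilon$ have order $m$ dividing $m(\bl)$. For every word $\bw$, we apply in turn (K5), Lemmas~\ref{lemma:sieving} and~\ref{lemma:trace_generic}, and Lemmas~\ref{lemma:twisted} and~\ref{lemma:trace_simple}. We obtain
\begin{align*}
\sum_{\bmu} d_{\bl\bmu}(\xi)\ch_\xi(D^{\bmu},\bw)
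&= \ch_\xi(\bl,\bw)
= \tr_\epsilon\Theta_{\bw}\overline{S}^{\bl}\\
&= \sum_{\bmu\,:\,m \mid m(\bmu)} \bigl[\overline{S}^{\bl}:D^{\bmu}\bigr]_\epsilon\ch_\xi(D^{\bmu},\bw).
\end{align*}
By the linear independence in (K3), we have $d_{\bl\bmu}(\xi) = [\overline{S}^{\bl}:D^{\bmu}]_\epsilon$ for all $\bmu$, and both sides vanish if $m \nmid m(\bmu)$. The theorem now follows from~\eqref{equation:fourier}.
\end{proof}

\section{Applications}
\label{section:applications}

We give two more applications of Theorem~\ref{theorem:key}, and then some direct consequences of Theorems~\ref{theorem:simple} and~\ref{theorem:decomposition}.

\subsection{Alternating groups in characteristic two}
\label{subsection:alternating}

Let $\ell = p = 2$ and $\xi \coloneqq \sqrt{-1}$. The algebra $F\Sym_n$ is graded by the sign, and its part of degree $0$ is $F\Alt_n$. It is isomorphic to $R_n^\Lambda$ for $r = 1$ and $I = \Z/2\Z = \{0,1\}$, see~\cite[\textsection 3]{bk}. Since signs play no role in characteristic $2$, we may direct both arrows from $0$ to $1$. We take $m = 2$ and $J = \{1\}$, so that a word is divisible if all the exponents of the letter $1$ are even. We write $d_{\lambda D}(v)$ for the graded decomposition numbers.

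If the partition $\lambda$ is self-conjugate, then the Specht module $S^\lambda$ in characteristic $0$ restricts to $S^\lambda_0 \oplus S^\lambda_1$. If the simple module $D$ restricts to $D_0\oplus D_1$, we put
\[
t_{\lambda D} \coloneqq [S^\lambda_0:D_0]-[S^\lambda_1:D_0].
\]
By~\eqref{equation:fourier}, we have $[S^\lambda_j:D_k] = \frac{1}{2}\bigl(d_{\lambda D}(1)+(-1)^{j-k}t_{\lambda D}\bigr)$. When $S^\lambda$ or $D$ does not split, the same formula~\eqref{equation:fourier} involves only $d_{\lambda D}(1)$. So the integers $t_{\lambda D}$ are exactly what is missing to pass from $\Sym_n$ to $\Alt_n$.

Let $\scf(\lambda,\bw)$ be the number of fillings of $\lambda$ of type $\bw$ all of whose terms are self-conjugate. In the complex vector space with basis the partitions of $n$, we consider the vectors
\[
f_{\bw} \coloneqq \sum_\lambda \ch_\xi(\lambda,\bw)\,\lambda, \qquad
f^{\mathrm{sc}}_{\bw} \coloneqq \xi^{b(\bw)}\sum_\lambda \scf(\lambda,\bw)\,\lambda, \qquad
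\boldsymbol{d}_D \coloneqq \sum_\lambda d_{\lambda D}(\xi)\,\lambda.
\]

\begin{theorem}
\label{theorem:alternating}
A simple $F\Sym_n$-module $D$ splits on restriction to $\Alt_n$ if and only if its extremal words are divisible. There is a unique linear map $\Phi$, defined on the span of the $f_{\bw}$, such that $\Phi(f_{\bw}) = f^{\mathrm{sc}}_{\bw}$ for all $\bw$. This span contains every $\boldsymbol{d}_D$, and with the numbering of the summands fixed below,
\[
\Phi(\boldsymbol{d}_D) = \begin{cases}
\xi^{b(\bw_D)}\sum_{\lambda = \lambda'} t_{\lambda D}\,\lambda & \text{if $D$ splits,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

The first assertion is a crystal form of Benson's theorem~\cite{benson}. The difficulty in the proof is that the isomorphism of~\cite{bk} is not homogeneous for the sign, so we begin by correcting it.

\subsubsection{Homogeneous generators}

We work in $\O\Sym_n$, with $\O$ as in~\textsection\ref{subsection:generic}. The Jucys--Murphy elements $L_k$ are odd. Put $\Delta_k \coloneqq L_k-L_{k+1}$ and $\varphi_k \coloneqq s_k\Delta_k+1$. The element $\varphi_k$ is even. If $f$ is a function of the $L_l$ and $f^{s}$ is obtained by exchanging $L_k$ and $L_{k+1}$, then
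\begin{equation}
\label{equation:commutation}
fs_k = s_kf^{s}+\frac{f^{s}-f}{\Delta_k}, \qquad f\varphi_k = \varphi_kf^{s}.
\end{equation}
The idempotents $e(\bi)$ lift to the subalgebra generated by the $L_k^2$, so they are even. Over $F$, the isomorphism of~\cite[\textsection 3]{bk} is given by $y_ke(\bi) = (L_k-i_k)e(\bi)$ and
\[
\psi_ke(\bi) = \begin{cases}
\varphi_ke(\bi) & \text{if } i_k \neq i_{k+1},\\
(s_k+1)(1-\Delta_k)^{-1}e(\bi) & \text{if } i_k = i_{k+1}.
\end{cases}
\]
We use the second line to define $\psi_ke(\bi)$ over $\O$ as well. It equals $(1+\Delta_k)^{-1}(s_k-1)e(\bi)$.

For $i \in \{0,1\}$, Hensel's lemma gives a power series $\omega_i \in \O[[t-i]]$ with $t\omega_i^2+\omega_i = 1$. Its constant term reduces to $1$ if $i = 0$, and to a primitive cube root of unity if $i = 1$. For $a$ and $b$ both congruent to $i$, we write $\omega \coloneqq \omega_i(ab)$ and
\[
g(a,b) \coloneqq 1+a\omega, \qquad U(a,b) \coloneqq \frac{g(b,a)}{(1-a+b)\,g(a,b)}.
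\]
Both are units. The equation for $\omega$ gives $g(a,b)(1-b\omega) = \omega(1+a-b)$, hence
\begin{equation}
\label{equation:U}
U(a,b) = \frac{1-b^2\omega^2}{\omega\,(1-(a-b)^2)}, \qquad \frac{U(a,b)-1}{a-b} = \frac{b\omega+a-b}{1-(a-b)^2}.
\end{equation}
Since $\omega$ is a function of $ab$, the first expression is even and the second is odd. We now define the unit
\[
G \coloneqq \sum_{\bi}\ \prod_{k<l,\ i_k = i_l} g(L_k,L_l)\,e(\bi) \ \in \O\Sym_n.
\]

\begin{lemma}
\label{lemma:sign_graded}
After conjugation by $G$, the map $R_n \to F\Sym_n$ is homogeneous for the grading of $R_n$ with origin $1$.
\end{lemma}

\begin{proof}
Conjugation by $G$ fixes $e(\bi)$ and $y_k$, and $x_ke(\bi) = L_ke(\bi)$ is odd. If $i_k \neq i_{k+1}$ then it fixes $\varphi_ke(\bi)$ by~\eqref{equation:commutation}. This element is even, as required since $n_{01} = 2$ and $n_{10} = 0$. If $i_k = i_{k+1}$, then $Ge(\bi)$ is the product of $g(L_k,L_{k+1})$ by a function that is symmetric in $L_k$ and $L_{k+1}$. With $U = U(L_k,L_{k+1})$, equation~\eqref{equation:commutation} gives
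\[
G\psi_kG^{-1}e(\bi) = \Bigl(s_kU+\frac{U-1}{\Delta_k}\Bigr)e(\bi).
\]
This element is odd by~\eqref{equation:U}, already over $\O$.
\end{proof}

From now on we use this conjugated isomorphism. As it differs from the first one by an inner automorphism, the graded characters of the simple modules are unchanged. If $D$ splits, we number its summands so that $\Theta_{\bw_D}D \subseteq D_0$.

\subsubsection{Self-conjugate Specht modules}

Let $\lambda$ be self-conjugate and let $c_k$ be the content of the entry $k$ in a standard tableau $\tab$. In Young's seminormal form of $S^\lambda$ over $K$, we have $L_kv_\tab = c_kv_\tab$ and
\[
\varphi_kv_\tab = (c_k-c_{k+1}-1)\,v_{s_k\tab}, \qquad (s_k+1)v_\tab = \frac{c_k-c_{k+1}-1}{c_k-c_{k+1}}\,(v_\tab+v_{s_k\tab}),
\]
with the same convention as in~\eqref{equation:seminormal}. We extend $g$ to pairs of integers of different parities, by setting $g(a,b) \coloneqq (a-b-1)^{-1}$ if $a$ is even and $\lvert a-b\rvert > 1$, and $g(a,b) \coloneqq 1$ otherwise. We rescale the basis by putting $v'_\tab \coloneqq \prod_{k<l}g(c_k,c_l)\,v_\tab$. If $s_k\tab$ is standard, then
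\[
\varphi_kv'_\tab = \beta(c_k,c_{k+1})\,v'_{s_k\tab}, \qquad \text{where } \beta(a,b) \coloneqq (a-b-1)\frac{g(a,b)}{g(b,a)}.
\]
The value $\beta(a,b)$ is $-U(a,b)^{-1}$ if $a$ and $b$ have the same parity. Otherwise it is $1$ if $a$ is even, and $1-(a-b)^2$ if $a$ is odd. In all cases, $\beta(-a,-b) = \beta(a,b)$.

Let $\sigma$ be the involution that sends $v'_\tab$ to the vector indexed by the transpose of $\tab$. It commutes with the $\varphi_k$ and anticommutes with the $L_k$. Hence it anticommutes with $s_k = (\varphi_k-1)\Delta_k^{-1}$. We define $S^\lambda_j$ as its eigenspace for the eigenvalue $(-1)^j$, and we denote by $\overline{S}^\lambda$ the reduction of a graded lattice.

\begin{lemma}
\label{lemma:trace_alternating}
For every word $\bw$ we have $\tr_{-1}\Theta_{\bw}\overline{S}^\lambda = \scf(\lambda,\bw)$.
\end{lemma}

\begin{proof}
Let $\bi \coloneqq \bi(\bw)$. Over $K$, the joint kernel in $e(\bi)S^\lambda$ of the $G\psi_kG^{-1}$ for $s_k \in \Sym_{\bw}$ is the image under $G$ of the space of $\Sym_{\bw}$-invariants. It thus has a basis formed by the vectors $G\sum v_\tab$, where each sum runs over an $\Sym_{\bw}$-orbit. The product of the factors $g(c_k,c_l)$ with $c_k$ and $c_l$ of different parities is constant on an orbit. Hence the orbit sums $\sum v'_\tab$ also form a basis. It is permuted by $\sigma$, with $\scf(\lambda,\bw)$ fixed elements. We conclude by (K1) and Remark~\ref{remark:lattice}, as in Lemma~\ref{lemma:trace_generic}.
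\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:alternating}]
The first assertion follows from Proposition~\ref{proposition:clifford}, Lemma~\ref{lemma:sign_graded} and Theorem~\ref{theorem:key}. We claim that for every word $\bw$ and every self-conjugate $\lambda$,
\begin{equation}
\label{equation:alternating}
\xi^{b(\bw)}\scf(\lambda,\bw) = \sum_{D \text{ split}} \xi^{b(\bw_D)}\,t_{\lambda D}\ch_\xi(D,\bw).
\end{equation}
If $\bw$ is divisible then $4$ divides $N(\bi(\bw))$, so that $\xi^{\sh(\bw)} = \xi^{-b(\bw)}$. The claim then follows from Lemmas~\ref{lemma:trace_alternating} and~\ref{lemma:twisted} and from~\eqref{equation:key}. If $\bw$ is not divisible, then the right-hand side vanishes by Theorem~\ref{theorem:key}. So does the left-hand side, because no $1$-node is fixed by transposition.

By (K5) we have $f_{\bw} = \sum_D\ch_\xi(D,\bw)\,\boldsymbol{d}_D$, and by (K3) the $f_{\bw}$ and the $\boldsymbol{d}_D$ have the same span. The $\boldsymbol{d}_D$ are linearly independent, since the graded decomposition matrix is unitriangular~\cite{bk-graded}. We can therefore define $\Phi$ on this span by the formula in the theorem. Equation~\eqref{equation:alternating} says exactly that $\Phi(f_{\bw}) = f^{\mathrm{sc}}_{\bw}$.
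\end{proof}

\begin{example}
Take $n = 8$. Two simple modules split: the module $D$ of dimension $40$, with extremal word $\bw = (0,1^2,0^3,1^2)$, and the module $D'$ of dimension $8$, with extremal word $\bw' = (0,1^2,0^2,1^2,0)$. The character of each one vanishes on the other word. The partition $(3,3,2)$ has one self-conjugate filling of type $\bw$ and none of type $\bw'$, while $(4,2,1,1)$ has one of each type. By~\eqref{equation:alternating}, the pair $(t_{\lambda D},t_{\lambda D'})$ is $(1,0)$ for the first partition and $(1,1)$ for the second.
\end{example}

\subsection{The quantum Frobenius morphism}

Consider any finite quiver without loops. Let $\mathbf{f}$ be Lusztig's algebra over $\Z[v,v^{-1}]$ for the corresponding symmetric Cartan datum~\cite{lusztig}. It is spanned by the monomials $\theta_{\bw} \coloneqq \theta_{i_1}^{(a_1)}\cdots\theta_{i_h}^{(a_h)}$. By~\cite{kl1,kl2}, it is the Grothendieck ring of the graded projective modules over the algebras $R_n$. The classes $P_D$ of the projective covers of the simple modules form a basis, the \emph{$\ell$-canonical basis}, and
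\begin{equation}
\label{equation:monomial}
\theta_{\bw} = \sum_D\ch_v(D,\bw)\,P_D.
\end{equation}

Let $m$ be a power of $\ell$, let $\xi^2$ have order $m$, and let $\mathbf{f}_\xi$ be the specialisation of $\mathbf{f}$ to $\Z[\xi]$. We take $J = I$. Let $\mathfrak{J} \subseteq \mathbf{f}_\xi$ be the two-sided ideal generated by the $\theta_i^{(a)}$ with $m \nmid a$. Whenever the Frobenius morphism $\theta_i^{(a)} \mapsto \theta_i^{(a/m)}$ and its splitting are defined (see~\cite[\textsection 35.1]{lusztig}), the ideal $\mathfrak{J}$ is the kernel of this morphism.

\begin{theorem}
\label{theorem:frobenius}
The elements $P_D$ such that $D$ is not stuttering form a $\Z[\xi]$-basis of $\mathfrak{J}$.
\end{theorem}

\begin{proof}
The ideal $\mathfrak{J}$ is spanned by the $\theta_{\bw}$ with $\bw$ not divisible. By Theorem~\ref{theorem:key} and~\eqref{equation:monomial}, each of them is a combination of the $P_D$ with $D$ not stuttering. Conversely, if $D$ is not stuttering then $\bw_D$ is not divisible, so $\theta_{\bw_D} \in \mathfrak{J}$. By (K3), these monomials are unitriangular combinations of the $P_D$ with $D$ not stuttering. Hence all such $P_D$ lie in $\mathfrak{J}$.
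\end{proof}

\begin{remark}
The statement is false for the canonical basis. For the Kronecker quiver, $\theta_i\theta_j\theta_i\theta_j$ is the sum of $\theta_i^{(2)}\theta_j^{(2)}$ and of another canonical basis element~\cite[14.5.5]{lusztig}. When $m = 2$, the sum lies in $\mathfrak{J}$ and the first summand does not. We do not claim that the Frobenius morphism sends the remaining $P_D$ to elements of the $\ell$-canonical basis.
\end{remark}

\subsection{Blocks and type \texorpdfstring{$D_n$}{Dn}}

The blocks of $\H_n$ are indexed by the multisets of residues of the $r$-partitions of $n$~\cite{lyle-mathas}. The next result is a counterpart, for simple modules in bad characteristic, of the main theorem of~\cite{stuttering}.

\begin{proposition}
Assume that $p$ is a power of $\ell$. Let $\alpha$ index a block of $\H_n$, and let $m$ be the greatest common divisor of $p$ and of the multiplicities in $\alpha$. Then $m$ is the largest number of summands in the restriction to $\H_{p,n}$ of a simple module in this block.
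\end{proposition}

\begin{proof}
If $\bmu$ lies in the block then $m(\bmu)$ divides $m$. Conversely, write $\Lambda = m\Lambda'$ and $\alpha = m\alpha'$. The weights of an irreducible integrable highest weight module are the points of the convex hull of the Weyl group orbit of its highest weight that are congruent to it modulo the root lattice~\cite[Proposition 11.3]{kac}. Since $\Lambda-\alpha$ is a weight of $B(\Lambda)$, it follows that $\Lambda'-\alpha'$ is a weight of $B(\Lambda')$. Take an Uglov $\frac{r}{m}$-partition of this weight and repeat each component $m$ times. By the proof of Lemma~\ref{lemma:signature} we obtain an $m$-stuttering Uglov $r$-partition in the block, and we apply Theorem~\ref{theorem:simple}.
\end{proof}

Finally, we specialise the main theorems to $r = p = \ell = 2$.

\begin{corollary}
Let $F$ have characteristic $2$ and let $q \neq 1$ have order $e \leq \infty$. The simple modules of the Iwahori--Hecke algebra of type $D_n$ are the restrictions of the $D^{\bmu}$ for the Uglov bipartitions $\bmu$ of $n$ with distinct components, together with two modules $D^{(\mu,\mu)}_0$ and $D^{(\mu,\mu)}_1$ for each $e$-restricted partition $\mu$ of $n/2$. For every partition $\lambda$ of $n/2$ we have
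\[
\bigl[S^{(\lambda,\lambda)}_j : D^{(\mu,\mu)}_k\bigr] = \frac{1}{2}\Bigl(d_{(\lambda,\lambda)(\mu,\mu)}(1)+(-1)^{j-k}\,d_{(\lambda,\lambda)(\mu,\mu)}(\sqrt{-1})\Bigr).
\]
\end{corollary}

\end{document}
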